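\documentclass[floatfix,twocolumn,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Core-symmetry threshold and self-stabilized textures of arbitrary
charge for a vortex line in a spinor Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a singly quantized vortex in a spin-1 polar Bose-Einstein
condensate can confine energetically stable one-dimensional Skyrmions of
every integer and half-integer charge in spatially uniform Zeeman fields.
The textures are carried by a pair of half-quantum vortices. We derive the
critical twist at which they lose stability, and the linear Zeeman shift
at which the pair merges into an axisymmetric core. For ferromagnetic
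interactions, conserved magnetization alone stabilizes a sine-Gordon kink
in the core. The results are proved for the three-dimensional
Gross-Pitaevskii energy in a cylinder, for sufficiently weak
spin-dependent interaction.
\end{abstract}

\maketitle

The core of a topological defect can be an ordered medium in its own
right, with broken symmetries and textures that are absent from the
bulk~\cite{volovik}. A condensate trapped on a cosmic string carries
persistent currents~\cite{witten}, and kinks on a vortex line represent
confined monopoles and Skyrmions in field theory~\cite{tong,gudnason}. In
atomic spinor Bose-Einstein condensates (BECs) the order inside a vortex
can be imaged directly and tuned by the linear and quadratic Zeeman
shifts, $p$ and $q$.

A singly quantized vortex in the polar phase was predicted to split into
two half-quantum vortices~\cite{lovegrove12}, and experiments have
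resolved both the splitting~\cite{seo} and related wall-vortex
composites~\cite{kang}. Borgh, Nitta and Ruostekoski~\cite{borgh} found
numerically that Zeeman shifts restore the axisymmetry of the core. They
also stabilized a one-dimensional (1D) Skyrmion of charge $1/2$ inside it,
using an engineered profile $p(z)$ that changes sign along the line. Later
work examined conserved magnetization~\cite{lovegrove16}, and Takeuchi
obtained the phase diagram of straight vortices at
$p=0$~\cite{takeuchiL,takeuchiA}. In that diagram the core is empty at
large $q$. At smaller $q$ it is split for antiferromagnetic interactions
and axisymmetric for ferromagnetic (FM) ones.

In this Letter we show that confined textures need no engineered field and
are not limited to charge $1/2$. In uniform fields, a sufficiently long
periodic vortex line supports a stable texture of any charge
$W\in\frac12\mathbb{Z}$, and we determine where its stability ends. We
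also obtain the threshold and critical exponent of the core-symmetry
transition, and closed-form profiles for charge-$1/2$ textures on an open
line. Stability means that the state is a local minimum of the full
energy, with no symmetry imposed on the perturbations. Complete proofs are
given in the Supplemental Material.

We use mean-field theory for the spinor $\Psi=(\psi_+,\psi_0,\psi_-)$,
with density $n=\Psi^\dagger\Psi$, spin density
$\mathbf{F}=\Psi^\dagger\hat{\mathbf{F}}\Psi$ and interaction strengths
$c_0$, $c_2$~\cite{kawaguchi}. We set $\hbar$, the atomic mass, $c_0$ and
the chemical potential equal to one, and write $c=c_2/c_0$. The energy is
\begin{align}
 \cE&=\int dz\,\Big(E[\Psi]+\tfrac12\int_D|\partial_z\Psi|^2\Big),
 \label{eq:E3}\\
 E&=\int_D\Big[\tfrac12|\nabla_\perp\Psi|^2+\tfrac12(n-1)^2
   +\tfrac c2|\mathbf{F}|^2\nonumber\\
  &\qquad\qquad-pF_z+q(|\psi_+|^2+|\psi_-|^2)\Big],\label{eq:E2}
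\end{align}
where $D$ is a disk of radius $R$. The surrounding polar condensate is
represented by the boundary value $\Psi=(0,e^{i\varphi},0)$ at $r=R$.

The ratio $c$ is small in common species, e.g., $c\simeq1/28$ for the
$^{23}$Na parameters of Ref.~\cite{borgh}. At $c=p=0$ the core is filled
for $0<q<q_0$, where $q_0>0$ once $R$ is large enough~\cite{ignat}.
(Numerically $q_0\approx0.25$ in a wide cylinder~\cite{takeuchiL}.) The
filled cores form a degenerate family
\begin{equation}
 \Phi_\chi=\big(g(r)\chi_+,\ f(r)e^{i\varphi},\ g(r)\chi_-\big),
 \quad \chi^\dagger\chi=1 ,
 \label{eq:family}
\end{equation}
with $f$ increasing and $g$ decreasing. Such internal orientations are
familiar from non-Abelian strings~\cite{tong,shifman}, and we borrow the
idea of treating $\chi$ as a field on the line. Inserting
Eq.~\eqref{eq:family} in Eq.~\eqref{eq:E3} gives, up to a constant,
\begin{equation}
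 \cE_1=N\int dz\,\Big[\tfrac12|\chi'|^2+\tfrac12p_cS^2-pS\Big],
 \label{eq:1D}
\end{equation}
where $S=|\chi_+|^2-|\chi_-|^2\equiv\cos\theta$ is the core polarization
and
\begin{equation}
 N=\int_D g^2,\qquad p_c=c\,\frac{\int_D g^4}{\int_D g^2}.
 \label{eq:pc}
\end{equation}
The three results below concern exact stationary states of
Eq.~\eqref{eq:E3}. We fix $R$, $q\in(0,q_0)$, an arbitrarily large $M\ge2$
and an arbitrarily small $\delta>0$. We take $|p|\le M|c|$ and
$0<|c|<c_*$, where $c_*$ depends on these fixed quantities.

\emph{(I) There is a threshold $p_*=p_c+O(c^2)$ with the following
properties. For $c>0$, $E$ has exactly one local minimum near the
family~\eqref{eq:family}, up to rotations of space and spin about $z$. If
$|p|\ge p_*$, it is exactly axisymmetric, with component windings
$(0,1,2)$ or $(2,1,0)$. If $|p|<p_*$, it has $S=p/p_c+O(c)$ and contains
exactly two half-quantum vortices. As $|p|\to p_*$ their separation is
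\begin{equation}
 d\simeq\Big[2^{5/4}\frac{g(0)}{f'(0)}+O(c)\Big]
 \Big(1-\frac{|p|}{p_*}\Big)^{1/4}.
 \label{eq:d}
\end{equation}
For $c<0$, no split core near the family is stable, and both axisymmetric
cores are stable when $|p|<|p_*|$.}

The gradual merging seen in Ref.~\cite{borgh} thus corresponds to a
continuous symmetry-breaking transition. Its geometry follows from
$|\mathbf{F}|^2=n^2-|\Theta|^2$, with $\Theta=\psi_0^2-2\psi_+\psi_-$. The
singular FM lines are the zeros of $\Theta$. In Eq.~\eqref{eq:family} they
lie on opposite sides of the axis, where
\begin{equation}
 \frac{f^2}{g^2}=\sqrt{1-S^2},\qquad
 \frac{F_z}{n}=\frac{S}{1+\sqrt{1-S^2}} .
 \label{eq:lines}
\end{equation}

We now turn to confined textures. In the split core the energy fixes $S$,
and so holds the spin of each half-quantum line on a cone about $z$. The
azimuth $\phi_F$ on this cone is an $S^1$ order parameter, and on a line
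of period $L$ it defines the charge
\begin{equation}
 W=\frac1{2\pi}\int_0^L dz\,\frac{d\phi_F}{dz}.
\end{equation}
For $S=0$ the spin runs around a great circle, as it does in the 1D
Skyrmion of Ref.~\cite{borgh}. The two lines may also revolve $T$ times
around each other. If $W$ and $T$ are both half-odd integers, the lines
exchange positions and spins after one period, like the edge of a M\"obius
band. The integers $T\mp W$ are the winding numbers of $\chi_\pm$. They
can change only if $|S|$ reaches one somewhere, which by
Eq.~\eqref{eq:lines} requires the two lines to merge.

To realize these textures we rotate the spin at a rate $k=2\pi W/L$ and
the core at a rate $\kappa=2\pi T/L$:
\begin{equation}
 \Psi=e^{i\kappa z}e^{-ikz\hat F_z}\,\Phi(r,\varphi-\kappa z).
 \label{eq:helix}
\end{equation}
Our main result is expressed through
\begin{equation}
\begin{split}
 S&=(p+k\kappa)/p_c,\\
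 \Lambda&=p_c(1-S^2)+\frac{\pi^2}{L^2}-k^2-\kappa^2-2k\kappa S .
\end{split}
\label{eq:Lambda}
\end{equation}

\emph{(II) Let $c>0$, and let $W$ and $T$ be both integers or both
half-odd integers, with $k^2,\kappa^2\le Mc$ and $|S|\le1-\delta$. Then
$\cE$ has an $L$-periodic stationary state~\eqref{eq:helix}, with $\Phi$
within $O(c)$ of a core~\eqref{eq:family} of polarization $S$. If
$\Lambda\ge\delta p_c$, it is a strict local minimum among all
$L$-periodic states, up to the two global rotations. If
$\Lambda\le-\delta p_c$, it is a saddle point. The bound $c_*$ does not
depend on $L$, $W$ or $T$.}

The last statement allows unlimited charge in one and the same condensate.
Fix $c$ and $|p|\le(1-2\delta)p_c$. For any $W$ and $T$ we have
$\Lambda\to p_c-p^2/p_c\ge2\delta p_c$ as $L\to\infty$, so every charge is
stable on a long enough line. For straight half-quantum lines ($T=0$) and
integer $W\neq0$, the condition $\Lambda>0$ reads
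\begin{equation}
 L>\pi\sqrt{\frac{(4W^2-1)\,p_c}{p_c^2-p^2}} .
\end{equation}
On a long line, and with units restored, the critical twist is
\begin{equation}
 \frac{\hbar^2k_c^2}{m}=\frac{p_c^2-p^2}{p_c}.
 \label{eq:kc}
\end{equation}
The single scale $p_c$ therefore controls both the core symmetry and the
charge that the core can hold.

The condition $\Lambda>0$ has the form of the counterflow criteria known
for binary mixtures~\cite{law,wu}. Here the mixture consists of the atoms
in the $\pm1$ levels, and the vortex is their waveguide. Result (II) shows
that no bending or other deformation of this waveguide destabilizes the
texture first. Twisted double-core vortices also occur in superfluid
$^3$He-$B$, where the twist is driven by precessing
magnetization~\cite{kondo} and its energy has been
calculated~\cite{silaev,rantanen}.

The mechanism extends conditionally to any strength of the spin
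interaction. We prove that if a straight core breaks both rotation
symmetries, and its second variation is positive apart from the two
resulting zero modes, then it carries stable textures~\eqref{eq:helix} for
all integers $W,T$ once $L$ is large enough.

On an open line a twist can escape through the ends. Textures that connect
the two axisymmetric cores can nevertheless be stable there, and they too
are governed by Eq.~\eqref{eq:1D}.

\emph{(III) Consider a line with free ends, length $L=\ell/\sqrt{|c|}$ and
shift $p(z)=|c|P(\sqrt{|c|}\,z)$, where $\ell$, the bounded function $P$
and the sign of $c$ are fixed. For small $|c|$, $\cE$ has a local minimum
whose cross sections approach $\Phi_{\chi(z)}$ as $c\to0$, in $L^2(D)$ and
uniformly in $z$, where $\chi(z)$ is a minimizer of $\cE_1$. The same
holds when the total magnetization is constrained to vanish, with the
constraint $\int S\,dz=0$ imposed on $\cE_1$.}

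For $c<0$, $p=0$ and zero magnetization, the minimizer for large $\ell$
tends to $S=\pm\tanh(2\sqrt{|p_c|}\,z)$. By Eq.~\eqref{eq:lines} the core
is appreciably split only near $z=0$. For the upper sign, the angle
between the $z$ axis and the spin on either singular line of the limiting
field is
\begin{equation}
 \vartheta(z)=2\arctan e^{-\sqrt{|p_c|}\,z}.
 \label{eq:kink}
\end{equation}
This half-Skyrmion has energy $N\sqrt{|p_c|}$ and needs no Zeeman
gradient. It is the sine-Gordon kink that describes a confined
monopole~\cite{tong}, which entered Ref.~\cite{borgh} as an analogy.

For $c>0$, result (III) covers the field-pinned texture of
Ref.~\cite{borgh}. For a step $p=p_0\,\mathrm{sgn}\,z$ with $p_0>p_c$,
Eq.~\eqref{eq:1D} on an infinite line gives, for $z>0$,
\begin{equation}
 \cot\frac\theta2=\sqrt{\frac{p_0}{p_0-p_c}}\,
 \sinh\!\big[2\sqrt{p_0-p_c}\,(z+z_0)\big],
 \label{eq:step}
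\end{equation}
where $\theta(-z)=\pi-\theta(z)$ and $\theta(0)=\pi/2$ fixes $z_0$. The
split region keeps a finite length even for an abrupt step, in line with
the insensitivity to sharp gradients reported there.

Equations~\eqref{eq:d} and \eqref{eq:kc} could be tested by imaging the
core magnetization~\cite{seo}. Once $p_c$ is measured from the merging of
the cores, Eq.~\eqref{eq:kc} has no free parameter. For a rough
comparison, the parameters of Ref.~\cite{borgh} give
$c_2n\approx0.4\hbar\omega$ at the Thomas-Fermi peak density, where
$\omega$ is the radial trap frequency. A Gaussian $g$ in
Eq.~\eqref{eq:pc} then gives $p_c\lesssim0.2\hbar\omega$, of the order of
the reported threshold $0.1\hbar\omega$. This is only an estimate. Our
proofs concern a cylinder rather than a rotating harmonic trap, and we
have not computed $c_*$, so they do not certify a particular atomic
species.

In conclusion, the core symmetries and confined textures of a polar vortex
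follow, for weak spin interaction, from one 1D model whose predictions we
have established for the full energy. The linear Zeeman shift restores
axisymmetry at a sharp threshold. Below it, the broken symmetries of the
core themselves protect 1D Skyrmions of arbitrary integer and half-integer
charge. These are persistent currents confined to a vortex, and so provide
a spinor-BEC counterpart of a superconducting cosmic string with a
calculable critical current.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Supplemental Material}

\noindent Here we prove results (I)--(III). The tools are the variational
Lyapunov-Schmidt reduction~\cite{ambrosetti} and, for (III), constrained
minimization in the manner of Kohn and Sternberg~\cite{kohn}. We write
$\ip uv=\mathrm{Re}\int_Du^\dagger v$, with norm $\|\cdot\|$, and
$\|\cdot\|_1$ for the $H^1(D)$ norm. Perturbations vanish at $r=R$.
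Constants $C,\gamma>0$ are independent of $c$.

\section*{Reduction to the core orientation}

\noindent Let $E_0$ be Eq.~\eqref{eq:E2} at $c=p=0$. Let
$f_0e^{i\varphi}$ be the empty-core vortex, and $-q_0$ the lowest
Dirichlet eigenvalue of $-\frac12\nabla^2+f_0^2-1$. We use the following
results of Ignat and Nguyen~\cite{ignat}. For $R$ above a fixed value,
$q_0>0$. For $0<q<q_0$, the restriction of $E_0$ to real $\psi_+$ and
$\psi_-=0$ has a unique critical point $(g,fe^{i\varphi},0)$ with radial
$f$ and $g>0$. It satisfies $f>0$, $f'>0$, $g'<0$ and $f^2+g^2<1$ for
$0<r<R$. Its second variation is positive definite for all perturbations,
radial or not, of complex $\psi_0$ and real $\psi_+$. (This is their
escaping solution in two dimensions, with potentials $t^2$ and $t$,
$\varepsilon=1/R$ and $\eta^{-2}=2qR^2$.)

Since $E_0$ is invariant under $O(4)$ acting on $(\psi_+,\psi_-)$, the
states~\eqref{eq:family} form a three-sphere $\cM$ of critical points. The
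second-order term $Q_0$ of $E_0$ at $\Phi_\chi$ is block diagonal. One
block is the positive definite form above. Each of the three real
directions orthogonal to $\chi$ contributes the operator
$-\frac12\nabla^2+f^2+g^2-1+q$. This operator annihilates the positive
function $g$, which is therefore its nondegenerate ground state. The
kernel of $Q_0$ is thus the tangent space of $\cM$. The spectrum is
discrete, so on the $L^2$-orthogonal complement $\cN_\chi$ of the kernel
\begin{equation}
 Q_0(w)\ge\gamma\|w\|_1^2 .
 \label{eq:coercive}
\end{equation}
A field near $\cM$ is uniquely $\Phi_\chi+w$ with small $w\in\cN_\chi$,
where
\begin{equation}
 \chi=a/|a|,\qquad a_\pm=N^{-1}\!\int_D g\,\psi_\pm ,
 \label{eq:a}
\end{equation}
and $\|w\|$ is its distance from $\cM$.

For all $c$ and $p$, the energy and the boundary value are invariant under
the commuting antisymmetric generators
\begin{equation}
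 A_\pm=\tfrac12\big(i-\partial_\varphi\pm i\hat F_z\big).
\end{equation}
On $\cM$, $e^{\alpha A_\pm}$ multiplies $\chi_\pm$ by $e^{i\alpha}$ and
leaves $\chi_\mp$ unchanged. The involution
$\Pi=e^{2\pi A_+}=e^{2\pi A_-}$ fixes exactly those fields with $\psi_\pm$
even and $\psi_0$ odd in $(x,y)$.

Equation~\eqref{eq:helix} is $\Psi=e^{zA}\Phi$, with $A=k_+A_++k_-A_-$ and
$k_\pm=\kappa\mp k$. As $\partial_z^2\Psi=A^2\Psi$, it is stationary
exactly when $\Phi$ is a critical point of
\begin{equation}
 E_A[\Phi]=E[\Phi]+\tfrac12\|A\Phi\|^2 .
\end{equation}
On $\cM$ we have $\Theta=f^2e^{2i\varphi}-2g^2\chi_+\chi_-$, and the cross
term in $|\Theta|^2$ averages to zero. Hence
\begin{align*}
 \int_D|\mathbf{F}|^2&=2\int_Df^2g^2+S^2\int_Dg^4,\qquad \int_DF_z=NS,\\
 \|A\Phi_\chi\|^2&=N(k^2+\kappa^2-2k\kappa S).
\end{align*}
The first line also yields Eq.~\eqref{eq:1D}.

The difference $E_A-E_0$ is a polynomial functional on $H^1$ with
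coefficients $O(c)$. By Eq.~\eqref{eq:coercive} and the implicit function
theorem, $E_A$ is uniformly convex on a fixed small ball in
$\Phi_\chi+\cN_\chi$, with a unique critical point
$\Phi(\chi)=\Phi_\chi+w(\chi)$ there. By elliptic regularity the theorem
also applies in higher Sobolev spaces. Thus $w$ and its derivatives in
$\chi,x,y$, up to any fixed order, are $O(c)$. Uniqueness implies that
$\chi\mapsto\Phi(\chi)$ commutes with both symmetries. In particular
$\Pi\Phi(\chi)=\Phi(\chi)$.

The critical points and local minima of $E_A$ near $\cM$ are then those of
$e=E_A[\Phi(\chi)]$ on the three-sphere. By symmetry $e$ depends only on
$S$. It is smooth up to $S=\pm1$, because a smooth even function of
$|\chi_\mp|$ is a smooth function of $|\chi_\mp|^2$, with $j$ derivatives
controlled by $2j$ of the original ones~\cite{whitney}. Therefore
\begin{equation}
 e(S)=\text{const}+N\big[\tfrac12p_cS^2-(p+k\kappa)S\big]+O(c^2),
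 \label{eq:e}
\end{equation}
where the error bound holds in $C^2[-1,1]$.

\section*{Restoration of vortex-core axisymmetry}

\noindent Set $k=\kappa=0$. Since $\partial_pe=-\int_DF_z$, we have
$\partial_pe'=-N+O(c)$. Thus $e'(1)$ vanishes at exactly one value
$p_*=p_c+O(c^2)$, and is negative for larger $p$. Exchanging $\psi_+$ and
$\psi_-$ reverses $p$ and $S$, so $e'(-1)$ vanishes at $-p_*$.

For $c<0$, $e$ is strictly concave. It has no interior minimum, and both
endpoints are minima for $|p|<|p_*|$. For $c>0$, $e$ is strictly convex.
Its only minimum is at $S=\mathrm{sgn}\,p$ for $|p|\ge p_*$, and otherwise
at an interior point $S=p/p_c+O(c)$, with
\begin{equation}
 1-|S|=(1-|p|/p_*)\,[1+O(c)].
 \label{eq:Snear}
\end{equation}
At $S=1$, $\chi$ is fixed by $e^{\alpha A_-}$, so $A_-\Phi(\chi)=0$. This
says that $\psi_m\propto e^{i(1-m)\varphi}$ exactly. The case $S=-1$ is
its mirror image.

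It remains to count the zeros of $\Theta$. Take $\chi=(\sqrt{1-b^2},b)$
with $0\le b\le2^{-1/2}$. The ratio $f/g$ increases from $0$ to $\infty$
with positive derivative. For $b>0$ the field $\Phi_\chi$ therefore has
exactly two zeros of $\Theta$, both nondegenerate, at $\varphi=0,\pi$ and
the radius in Eq.~\eqref{eq:lines}. The phase of $\Theta$ is twice the
condensate phase and winds once around each zero, so each is a
half-quantum vortex. For $b$ above any fixed $b_0>0$, the $O(c)$
correction preserves this count.

For $b<b_0$, put $\zeta=x+iy$. Exact axisymmetry at $b=0$ and the parity
$\Pi$ give
\begin{equation}
 \Theta=\zeta^2h(r)-2b\,G(x,y;b).
\end{equation}
Here $h=f^2/r^2+O(c)$ is bounded away from zero, and
$G=g^2\chi_++O(c)$ is smooth and even in $(x,y)$. All zeros thus have
$\zeta=\sqrt b\,s$ with $s$ bounded. In that region
$\Theta/b=h(0)s^2-2G(0,0;0)+O(b)$ in $C^1$. For small $b_0$, chosen
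independently of $c$, there are again exactly two simple zeros. As $b\to0$
their separation is $2\sqrt{2b}\,[g(0)/f'(0)+O(c)]$. Using $2b^2=1-S$ and
Eq.~\eqref{eq:Snear} gives Eq.~\eqref{eq:d}, which completes (I).

\section*{Stability of twisted cores}

\noindent Under the assumptions of (II), Eq.~\eqref{eq:e} has an interior
critical point at $S=(p+k\kappa)/p_c+O(c)$. The correction changes
$\Lambda$ only by $O(c^2)$. Let $\Phi=\Phi(\chi)$ be this critical point,
with $\chi=(\cos\frac\theta2,\sin\frac\theta2)$. Since $e^{LA}=\Pi^{2T}$,
the solution $e^{zA}\Phi$ is $L$-periodic.

A general periodic state is $e^{zA}[\Phi+\eta(z)]$, with
$\eta(z+L)=\Pi^{2T}\eta(z)$. The second-order term in its energy is
\begin{equation}
 \cQ=\int_0^L\!dz\,\big[Q_A(\eta)+\tfrac12\|\eta'\|^2
 +\ip{\eta'}{A\eta}\big],
\end{equation}
where $Q_A$ is the second-order term of $E_A$ at $\Phi$. To obtain bounds
independent of $L$, we first separate the exact zero modes
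$Z_\pm=A_\pm\Phi$ of $Q_A$. Write $\eta=\alpha_j(z)Z_j+\xi$, summed over
$j=\pm$, with periodic $\alpha_j$. A product of three commuting
antisymmetric operators is antisymmetric, so $\ip{Z_j}{AZ_l}=0$. One
integration by parts gives the exact identity
\begin{align}
 \cQ=\int_0^L\!dz\,\big[&Q_A(\xi)+\tfrac12\|\alpha_j'Z_j+\xi'\|^2
 \nonumber\\
 &+2\alpha_j'\ip{Z_j}{A\xi}+\ip{\xi'}{A\xi}\big],
 \label{eq:identity}
\end{align}
in which $\alpha_\pm$ enter only through their derivatives.

Let $Y=\partial_\theta\Phi(\chi)$. Up to $O(c)$, the vectors $Z_+,Z_-,Y$
are an orthogonal basis of the tangent space of $\cM$, with squared norms
$N\chi_+^2$, $N\chi_-^2$ and $N/4$. We can therefore fix the decomposition
uniquely by requiring $\xi=\sigma(z)Y+w$, with $w\in\cN_\chi$. The three
vectors are $\Pi$-invariant, so $\alpha_\pm$ and $\sigma$ are indeed
periodic. We measure errors by
\begin{equation*}
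 \mathcal{D}=\int_0^L\!dz\,\big[\alpha_+'^2+\alpha_-'^2+\sigma'^2
 +c\sigma^2+\|w\|_1^2+\|w'\|^2\big].
\end{equation*}

Because $\Phi$ is critical,
\begin{equation*}
 Q_A(Y)=\tfrac12\partial_\theta^2e=\tfrac12Np_c(1-S^2)+O(c^2).
\end{equation*}
The cross term of $Q_A$ between $\sigma Y$ and $w$ is
$O(c)|\sigma|\|w\|_1$, since $Y$ is within $O(c)$ of the kernel of $Q_0$.
Also $Q_A(w)=Q_0(w)+O(c)\|w\|_1^2$. The bound
$\|Aw\|\le C\sqrt c\,\|w\|_1$ and direct evaluation on $\cM$ give
\begin{align*}
 \ip{Z_\pm}{Aw}&=O(\sqrt c)\|w\|_1,\\
 \ip{Z_\pm}{AY}&=\mp\tfrac12Nk_\pm\chi_+\chi_-+O(c^{3/2}).
\end{align*}
Finally, $\ip{Y}{AY}=0$, so an integration by parts gives
\begin{equation*}
 \int\ip{\xi'}{A\xi}=\int\ip{2\sigma'Y+w'}{Aw}=O(\sqrt c)\,\mathcal{D}.
\end{equation*}
Each error above is $O(\sqrt c)\mathcal{D}$, with a constant independent
of $L$. Hence
\begin{equation}
 \cQ=\frac N2\cQ_1+\int\big[Q_0(w)+\tfrac12\|w'\|^2\big]
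 +O(\sqrt c)\,\mathcal{D},
 \label{eq:split}
\end{equation}
where
\begin{align*}
 \cQ_1=\int\big[&\chi_+^2\alpha_+'^2+\chi_-^2\alpha_-'^2
 +\tfrac14\sigma'^2+p_c(1-S^2)\sigma^2\\
 &-2\chi_+\chi_-\sigma(k_+\alpha_+'-k_-\alpha_-')\big].
\end{align*}
Let $\tilde\sigma$ be $\sigma$ minus its mean. The mean drops out of the
last term, because $\int\alpha_\pm'=0$. Completing the squares gives
\begin{align}
 \cQ_1=\int\big[&(\chi_+\alpha_+'-k_+\chi_-\tilde\sigma)^2
 +(\chi_-\alpha_-'+k_-\chi_+\tilde\sigma)^2\nonumber\\
 &+\tfrac14\sigma'^2+p_c(1-S^2)\sigma^2-K\tilde\sigma^2\big],
 \label{eq:squares}
\end{align}
with $K=k_+^2\chi_-^2+k_-^2\chi_+^2=k^2+\kappa^2+2k\kappa S$.

Suppose $\Lambda\ge\delta p_c$. Wirtinger's inequality,
$\frac14\int\sigma'^2\ge(\pi/L)^2\int\tilde\sigma^2$, bounds the second
line of Eq.~\eqref{eq:squares} below by $\gamma c\int\sigma^2$. The same
line is also at least $\int(\frac14\sigma'^2-Cc\sigma^2)$. A fixed convex
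combination of these bounds controls $\int(\sigma'^2+c\sigma^2)$, and the
two squares then control $\alpha_\pm'$. By Eqs.~\eqref{eq:coercive} and
\eqref{eq:split}, $\cQ\ge\gamma\mathcal{D}$ for $c$ below a bound
independent of $L$.

For each $L$, $\mathcal{D}$ is equivalent to the squared $H^1$ norm modulo
constant $\alpha_\pm$, which are the global rotations. The energy is a
smooth functional on $H^1$ in three dimensions. Taylor expansion
transverse to the symmetry orbit therefore gives a strict local minimum.

Suppose instead $\Lambda\le-\delta p_c$, which forces $L^{-2}\le Cc$.
Choose $w=0$, $\sigma=\cos(2\pi z/L)$, and periodic $\alpha_\pm$ that
cancel both squares. Then $\cQ_1=[\Lambda+O(c^2)]L/2$ and
$\mathcal{D}\le CcL$, so $\cQ<0$ for small $c$. This proves (II).

Now let $c>-1$, $p$ and $q$ be arbitrary. Assume that $\Phi$ is a critical
point of $E$, that $A_\pm\Phi$ are linearly independent, and that the
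second variation is positive definite on their orthogonal complement. For
small $k,\kappa$ the implicit function theorem gives a nearby critical
point of $E_A$ restricted to that complement. By symmetry it is critical
in the two remaining directions as well. Apply Eq.~\eqref{eq:identity} at
this point, with $\xi\perp Z_\pm$. The first line is at least
$\gamma\int(\|\xi\|_1^2+|\alpha'|^2+\|\xi'\|^2)$, and the second is
smaller by a factor $O(|k|+|\kappa|)$; here the constants may depend on
the core. This proves the conditional statement in the main text. It
includes half-odd $W,T$ whenever $\Pi\Phi=\Phi$.

\section*{Half-Skyrmions on an open line}

\noindent Put $\epsilon=|c|$. We minimize $\cE$ over fields whose cross
sections $\Phi_{\chi(z)}+w(z)$ all obey $\|w(z)\|\le\rho$, for a small
fixed $\rho$. The embedding of $H^1$ into $C([0,L];L^2(D))$ is compact, so
this set is weakly closed, with or without the magnetization constraint. A
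minimizer $\Psi$ therefore exists. We show that it does not reach the
bound $\rho$.

For each cross section,
\begin{align*}
 &E_0[\Phi_\chi+w]-E_0[\Phi_\chi]\\
 &\quad=Q_0(w)+\int_D\big[2\,\mathrm{Re}(\Phi_\chi^\dagger w)|w|^2
 +\tfrac12|w|^4\big].
\end{align*}
By Ladyzhenskaya's inequality, $\int_D|w|^4\le C\|w\|^2\|w\|_1^2$, the
cubic term is at most $C\rho\|w\|_1^2$. The change in $E-E_0$ is at most
$C\epsilon\int_D(|w|+|w|^4)$. For small $\rho$ and $\epsilon$,
Eq.~\eqref{eq:coercive} then gives
\begin{equation}
 E[\Phi_\chi+w]\ge E[\Phi_\chi]+\tfrac\gamma2\|w\|_1^2-C\epsilon^2 .
 \label{eq:lower}
\end{equation}
Compare $\Psi$ with the trial field $\Phi_{\chi_0(z)}$, where $\chi_0$
minimizes $\cE_1$. This field satisfies the magnetization constraint
exactly when $\int S\,dz=0$. Both $\cE_1[\chi_0]$ and the potential terms
of Eq.~\eqref{eq:1D} are $O(\sqrt\epsilon)$, so
\begin{equation}
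 \int dz\,\big(\|\partial_z\Psi\|^2+\|w\|^2\big)\le C\sqrt\epsilon .
 \label{eq:apriori}
\end{equation}
The function $u=\|w\|$ is a distance to $\cM$, so
$|u'|\le\|\partial_z\Psi\|$. It follows that
\begin{equation*}
 \max u^2\le L^{-1}\!\int u^2+2\int|uu'|\le C\sqrt\epsilon .
\end{equation*}
For small $\epsilon$ the bound $\rho$ is thus inactive, and $\Psi$ is a
local minimum in $H^1$.

By Eq.~\eqref{eq:a}, $\|\partial_z\Psi\|^2\ge N|a|^2|\chi'|^2$ with
$|a|=1+O(\epsilon^{1/4})$. Equations~\eqref{eq:lower} and
\eqref{eq:apriori} then give
$\cE_1[\chi]\le\cE_1[\chi_0]+O(\epsilon^{3/4})$. In the constrained case
the mean of $S$ is $O(\epsilon^{1/4})$. In the variable
$\sqrt\epsilon\,z$, the functional $\cE_1/\sqrt\epsilon$ is independent of
$\epsilon$, and $\chi$ is bounded in $H^1(0,\ell)$. Every sequence with
$\epsilon\to0$ has a uniformly convergent subsequence, whose limit is
admissible and, by lower semicontinuity, a minimizer. This proves (III).

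To identify the minimizers, note that $|\chi'|^2\ge\theta'^2/4$, with
equality for constant phases. For $c<0$ and $p=0$, put
$\lambda=2\sqrt{|p_c|}$. Up to a constant, $\cE_1=NI/8$, with
\begin{equation}
 I=\int dz\,(\theta'^2+\lambda^2\sin^2\theta).
\end{equation}
A centered kink $S=\tanh\lambda z$ is admissible and has $I<4\lambda$. A
minimizer therefore has $\int(1-S^2)\le4/\lambda$. Together with
$\int S=0$, this forces $\max S\to1$ and $\min S\to-1$ as
$\lambda L\to\infty$. The interval between these extrema contributes
$\int(\theta'\pm\lambda\sin\theta)^2+2\lambda|\Delta S|$ to $I$. Since
$|\Delta S|\to2$, the square tends to zero. Measured from a zero of $S$ in
that interval, the profile converges locally uniformly to
$S=\pm\tanh\lambda z$, with energy $N\lambda/2$. Equation~\eqref{eq:lines}
gives $F_z/n=\pm\tanh(\lambda z/2)$, which is Eq.~\eqref{eq:kink}.

For $c>0$ the integrand $S'^2/[8(1-S^2)]+p_cS^2/2-pS$ defines a strictly
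convex functional, so the minimizing $S(z)$ is unique for every profile
$p(z)$. For the step on an infinite line, with $\theta\to0$ as
$z\to\infty$, the first integral for $z>0$ is
\begin{equation*}
 \tfrac18\theta'^2=(1-\cos\theta)\big[p_0-\tfrac12p_c(1+\cos\theta)\big].
\end{equation*}
With $t=\cot(\theta/2)$ it becomes $t'^2=4[p_0+(p_0-p_c)t^2]$, which
integrates to Eq.~\eqref{eq:step}.

\end{document}
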